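\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{braket}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Pulsed quantum drive in the Jaynes--Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent pulse that enters a Jaynes--Cummings system through the cavity can always be replaced by a filtered pulse that illuminates the atom. Here, we determine what becomes of this equivalence for arbitrary quantum light, and find a sharp threshold at unit cooperativity $C=4g^2/\kappa\gamma$. For $C\le1$, every pulse can be moved to the atom, and a passive network of three empty cavities recovers both output fields. For $C>1$, the best possible replacement has a worst-case error of order $\min\{1,\sqrt n\,(C-1)/(C+1)\}$ for $n$ photons. We also give a necessary and sufficient condition for moving an individual pulse, which covers all Fock, Gaussian and cat states. Mixtures of coherent states are the only pulses that can be moved at every coupling strength. Finally, for pulses of bounded photon number, any failure of the equivalence shows up in the fluorescence of the atom.
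\end{abstract}

\maketitle

In this work, we study the Jaynes--Cummings (JC) system \cite{jaynes} under illumination by an arbitrary quantum state of light. The system is a two-level atom that exchanges excitations with one cavity mode at a rate $g$. It is the standard model for photon blockade \cite{birnbaum,hamsen} and for the nodes of quantum networks \cite{reiserer}. Light can reach it in two ways: through a reservoir $b$ that damps the cavity at a rate $\kappa$, or through a reservoir $c$ that damps the atom at a rate $\gamma$. The two routes give very different spectra and photon statistics, and usually only the first is convenient in a solid-state device.

For laser light, these differences are superficial. A displacement of the cavity field converts one drive into the other, as has long been known for steady driving \cite{alsing1,alsing2}. Fischer \emph{et al.}\ \cite{fischer} used the Mollow transformation \cite{mollow} to extend this to every coherent pulse, and showed that the remaining offset in the output can be removed by interference. Their result holds for all $g$, $\kappa$ and $\gamma$, and is now a working tool for pulsed quantum-dot experiments \cite{poortvliet}. However, the argument does not apply to single photons or squeezed light, which are not displacements of the vacuum.

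Much is known about how to compute the response to such pulses \cite{baragiola,kiilerich,cirio}. It is also known that the cavity can be eliminated in favor of a filtered input and a memory kernel \cite{rambeau}, and that an emitter in a linear environment sees only certain bright combinations of the field modes \cite{feist}. To our knowledge, these methods have not been used to decide when one reservoir can stand in for the other. We show that the answer is set by the cooperativity $C=4g^2/\kappa\gamma$:
\begin{enumerate}
\item If $C\le1$, every cavity drive is exactly equivalent to an atom drive. One causal, passive network performs the conversion for all states and recovers the outputs.
\item If $C>1$, let $\theta=(C-1)/(C+1)$. The optimal worst-case error $\varepsilon_n$ for pulses with mean photon number at most $n=1,2,\ldots$ obeys
\begin{equation}
v_n(\theta)\le\varepsilon_n\le\sqrt{1-(1-\theta^2)^n},\label{eq:main}
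\end{equation}
where $v_n(\theta)$ is the total variation distance between $n$ tosses of a fair coin and of a coin with heads probability $(1+\theta)/2$.
\item For any $C$, Eq.~(\ref{eq:crit}) below decides whether a given pulse with an exponentially decaying photon-number distribution can be moved. Among all pulses, those that can be moved at every $g$ are exactly the mixtures of coherent states.
\end{enumerate}
The negative statements allow the replacement to be any state, of any energy and in any number of modes.

We first set up the model. In the frame rotating at the cavity frequency, with atomic detuning $\delta$ and $k=\kappa/2$, the Langevin equations and boundary conditions are \cite{gardiner}
\begin{subequations}\label{eq:langevin}
\begin{align}
\dot a&=-ka+g\sigma-\sqrt\kappa\,b_\tin,\label{eq:a}\\
\dot\sigma&=-(\I\delta+\gamma/2)\sigma+\sigma_z(ga+\sqrt\gamma\,c_\tin),\label{eq:s}\\
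b_\tout&=b_\tin+\sqrt\kappa\,a,\qquad c_\tout=c_\tin+\sqrt\gamma\,\sigma.
\end{align}
\end{subequations}
All three rates are positive, and the system starts in its ground state at $t=0$. A \emph{pulse} is any density operator for the $t\ge0$ modes of one input. A cavity drive is a pulse $\rho$ in $b$ with vacuum in $c$, and an atom drive is a pulse $\tau$ in $c$ with vacuum in $b$. The initial vacuum of the cavity is represented by vacuum in $b_\tin$ at negative times.

Introduce the causal filters with transfer functions
\begin{equation}
K=-\frac{k\sqrt C}{z+k},\qquad R=\frac{z-k}{z+k},\qquad z=-\I\omega .
\end{equation}
Thus $K$ is convolution with $-k\sqrt C\,\E^{-kt}$ ($t\ge0$) and has norm $\sqrt C$, while $R$ describes reflection from the empty cavity. Integrating Eq.~(\ref{eq:a}) gives
\begin{subequations}\label{eq:reduced}
\begin{align}
\dot\sigma&=-(\I\delta+\gamma/2)\sigma\nonumber\\
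&\quad+\sigma_z\Big[F+g^2\!\int_0^t\!\D u\,\E^{-k(t-u)}\sigma(u)\Big],\\
F&=\sqrt\gamma\,(c_\tin+Kb_\tin),\label{eq:F}\\
b_\tout&=Rb_\tin-\sqrt\gamma\,K\sigma,
\end{align}
\end{subequations}
where $\sigma$ acts as a source only for $t\ge0$. Equivalently, in the interaction picture of the empty damped cavity, the propagator obeys $\dot U=(\sigma F^\dag-\sigma^\dag F-\I\delta\sigma^\dag\sigma)U$.

Write $b[\mu]=\int\D t\,\mu^*b_\tin$, and likewise for $c$ and $F$. For $\lambda$ supported in $t\ge0$,
\begin{equation}
F[\lambda]=\sqrt\gamma\,\big(c[\lambda]+b[K^\dag\lambda]\big).
\end{equation}
The closed span of the mode functions $(K^\dag\lambda,\lambda)$ is the \emph{bright} space. The propagator acts only on the atom and these modes. Their state is fixed by the expectation values of the displacements $W(\lambda)=\exp(F[\lambda]^\dag-F[\lambda])$. With the normally ordered characteristic function $\chi_\rho(\mu)=\braket{\E^{b[\mu]^\dag}\E^{-b[\mu]}}_\rho$, and the same definition for $\tau$,
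\begin{equation}
\braket{W(\lambda)}=\E^{-\frac\gamma2(\|\lambda\|^2+\|K^\dag\lambda\|^2)}
\begin{cases}\chi_\rho(\sqrt\gamma K^\dag\lambda),\\ \chi_\tau(\sqrt\gamma\lambda),\end{cases}\label{eq:W}
\end{equation}
for the cavity and atom drives, respectively. We denote by $\Lambda_B$ the pure-loss channel that applies a contraction $B$ to the mode functions, so that $\chi(\mu)\to\chi(B^\dag\mu)$.

We call two drives \emph{equivalent} if they give the same correlation functions
\begin{equation}
\Braket{[A'_m(t_m)\cdots A'_1(t_1)]^\dag A_m(t_m)\cdots A_1(t_1)}\label{eq:corr}
\end{equation}
for all atomic operators $A_j,A'_j$ and all $t_1\le\dots\le t_m$. A cavity drive is \emph{transferable} if it is equivalent to some atom drive. The functions (\ref{eq:corr}) determine the statistics of any experiment made of finitely many instantaneous operations on the atom and an ancilla \cite{pollock}. Let $\dist(\rho,\tau)$ be the supremum, over such experiments, of the difference between the probabilities of an outcome under the two drives. It is at most the trace distance between the two states of the bright modes. The error in Eq.~(\ref{eq:main}) is
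\begin{equation}
\varepsilon_n=\sup_{\rho:\,\braket{\hat N}\le n}\ \inf_\tau\ \dist(\rho,\tau),
\end{equation}
where $\hat N$ counts the photons in the pulse.

By Eq.~(\ref{eq:W}), the bright modes are in the same state under both drives if and only if
\begin{equation}
\chi_\tau(\mu)=\chi_\rho(K^\dag\mu)\quad\text{for all }\mu.\label{eq:crit}
\end{equation}
This condition is therefore sufficient for equivalence. For a coherent pulse $\beta$ it gives the coherent pulse $K\beta$ of Ref.~\cite{fischer}. For other pulses, the right-hand side need not describe a state, because $K$ may have gain.

Consider first $C\le1$, where $K$ is a contraction and $\tau=\Lambda_K(\rho)$ solves Eq.~(\ref{eq:crit}) for every $\rho$. We can realize this map and recover the outputs as well. Put $q=\sqrt{1-C}$, and take an empty two-sided cavity at the frequency of the JC cavity, with mirror decay rates $k(1\pm q)$. Its scattering matrix is
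\begin{equation}
\begin{pmatrix}R_1&K\\K&R_2\end{pmatrix},\qquad R_{1,2}=\frac{z\mp kq}{z+k},
\end{equation}
which satisfies $|R_2|^2+|K|^2=1$ and $R_1R_2-K^2=R$. We use three such cavities. Let $u$ be the incident field, and let $v$ and $v'$ be vacuum fields.

The first cavity receives $(u,v')$. Its output $x_1=R_1u+Kv'$ bypasses the JC system, and its other output $c'_\tin=Ku+R_2v'$ drives the atom. The JC cavity receives only $b'_\tin=v$. Then the field (\ref{eq:F}) seen by the atom is the same operator as in a JC system with
\begin{equation}
b_\tin=u,\qquad c_\tin=R_2v'+Kv.
\end{equation}
This $c_\tin$ is a canonical field in vacuum, independent of $u$. Hence $\sigma(t)$ is exactly that of the cavity-driven system, whose outputs we continue to call $b_\tout$ and $c_\tout$. The actual outputs are $c'_\tout=Ku+R_2v'+\sqrt\gamma\sigma$ and $b'_\tout=Rv-\sqrt\gamma K\sigma$.

The second cavity receives $(-c'_\tout,x_1)$. It emits $-x_2$ on one side, where $x_2=Rv'+\sqrt\gamma R_1\sigma$, and on the other
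\begin{equation}
-Kc'_\tout+R_2x_1=Ru-\sqrt\gamma K\sigma=b_\tout .
\end{equation}
The third cavity receives $(b'_\tout,x_2)$. It emits the vacuum field $R(R_1v+Kv')$ on one side, and on the other
\begin{equation}
Kb'_\tout+R_2x_2=R(c_\tin+\sqrt\gamma\sigma)=Rc_\tout .
\end{equation}
So the network returns $b_\tout$ itself, together with $c_\tout$ up to the fixed lossless filter $R$. Since these are operator identities, they also hold for pulses entangled with other systems. This proves the first result, and provides the counterpart for quantum light of the homodyne cancellation in Ref.~\cite{fischer}.

To obtain converse statements, we must know how much of the bright field the atom can reveal. Qubit-controlled displacements are a standard way to measure characteristic functions \cite{tufarelli}. Here they have to be built from a fixed exchange interaction with white noise, which we do with the Zeno effect \cite{facchi}.

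Let $s(t)$ be a step function on $[0,t_f]$ with $|s|\le1/2$. Let $\ket{\psi(t)}$ be the atomic state with $\braket\sigma=s$ and excited population $p\le1/2$. Then
\begin{equation}
p=|s|^2+p^2\le2|s|^2.\label{eq:p}
\end{equation}
Choose a partition $\{t_j\}$ that contains the jumps of $s$. At each $t_j$, prepare $\ket{\psi_j}$, the state for the next interval, by a rotation. At $t_{j+1}$, measure whether the atom is still in it. If all measurements succeed, the field is acted on by the time-ordered product $M_s=\prod_j\bra{\psi_j}U(t_{j+1},t_j)\ket{\psi_j}$. We claim that, as the mesh tends to zero,
\begin{equation}
M_s\to w_sW(s),\qquad|w_s|=\E^{-\frac\gamma2\int\D t\,p^2},\label{eq:zeno}
\end{equation}
on every state vector, where the number $w_s$ does not depend on the drive.

To prove this, take any coherent state of the two reservoirs. The Mollow transformation returns them to vacuum and adds a function $\xi(t)$ to $F$. We then average over $c_\tin$. In $\braket{M_s}$, this leaves the atomic generator $\xi^*\sigma-\xi\sigma^\dag-(\I\delta+\gamma/2)\sigma^\dag\sigma$. In $\braket{M_s^\dag M_s}$, it leaves the corresponding Lindblad generator.

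Next, expand in the remaining field $f=\sqrt\gamma Kb_\tin$, which at each time is $g$ times a normalized annihilation operator. At order $l$ there are at most $4^l$ time-ordered integrals. Each integrand is a vacuum correlation bounded by $g^l\sqrt{l!}$, times an atomic factor bounded by one. The $l$th order is thus at most $(4gt_f)^l/\sqrt{l!}$ for every partition, and we may take the limit under the sum and the integrals.

Fix distinct insertion times. An interval containing an insertion of $\sigma$ or $\sigma^\dag$ contributes $s$ or $s^*$ in the limit. Any other interval contributes $1+\int\ell\,\D t$, with second-order corrections whose sum vanishes. Here $\ell$ is the diagonal element of the generator in the pinned state:
\begin{subequations}
\begin{align}
\ell&=\xi^*s-\xi s^*-(\I\delta+\gamma/2)p&&\text{for }\braket{M_s},\\
\ell&=\gamma(|s|^2-p)=-\gamma p^2&&\text{for }\braket{M_s^\dag M_s}.
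\end{align}
\end{subequations}
The series in $f$ therefore becomes that of the time-ordered exponential of $\int(sf^\dag-s^*f)\D t$. This is the ordinary exponential times a phase that depends only on $s$, and it cancels in $M_s^\dag M_s$. The white-noise part of $W(s)$ has vacuum expectation $\E^{-\gamma\|s\|^2/2}$. Using Eq.~(\ref{eq:p}), we obtain $\braket{M_s}\to w_s\braket{W(s)}$ and $\braket{M_s^\dag M_s}\to|w_s|^2$.

The $M_s$ are contractions, and a bounded operator is determined by its expectation values in coherent states. Both limits consequently hold weakly. Expanding $\|[M_s-w_sW(s)]\Psi\|^2$ now proves Eq.~(\ref{eq:zeno}).

The quantity $\braket{M_{-\lambda/2}^\dag M_{\lambda/2}}$ has the form (\ref{eq:corr}), and it converges to a known nonzero multiple of $\braket{W(\lambda)}$. Any two equivalent drives must then satisfy
\begin{equation}
\chi_\tau(\sqrt\gamma\lambda)=\chi_\rho(\sqrt\gamma K^\dag\lambda)\label{eq:local}
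\end{equation}
for all step functions with $|\lambda(t)|\le1$.

Call a pulse \emph{regular} if $\braket{\E^{x\hat N}}<\infty$ for some $x>0$, as is true of Fock, Gaussian and cat states. Suppose that either of two equivalent drives is regular. For any step function $\lambda$, the map $y\mapsto\braket{W(y\lambda)}$ is the characteristic function of a field quadrature. The two drives give the same function near $y=0$, and hence the same moments. Under the regular drive the quadrature has a finite moment generating function, so these moments determine its distribution. The functions therefore agree for all real $y$. Since step functions are dense, \emph{Eq.~(\ref{eq:crit}) is necessary and sufficient for equivalence whenever one of the two pulses is regular.}

We now turn to $C>1$ and the lower bound in Eq.~(\ref{eq:main}). Near resonance, light sent to the atom reaches the bright modes with efficiency $1/(1+C)<1/2$. So much loss makes any Wigner function nonnegative \cite{leonhardt}, whereas a photon sent through the cavity retains its negativity. We will have the atom measure photon-number parity, which gives the Wigner function at the origin \cite{royer}.

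Take $n$ consecutive time bins of length $T$. Let $\lambda_j$ vanish outside bin $j$, equal $-T^{-1/2}$ for an initial time $t_*$ within it, and equal $T^{-1/2}$ in the rest. Choosing $2\E^{-kt_*}=1+\E^{-kT}$ makes $\int\D u\,\E^{-ku}\lambda_j(u)=0$. Then
\begin{equation}
(K^\dag\lambda_j)(t)=-k\sqrt C\int_t^\infty\D u\,\E^{-k(u-t)}\lambda_j(u)
\end{equation}
also vanishes outside the bin. Its squared norm $C_T$ tends to $C$ as $T\to\infty$, and we take $T$ large enough that $C_T>1$. The modes $c_j=c[\lambda_j]$ and $b_j=b[K^\dag\lambda_j]/\sqrt{C_T}$ are all orthonormal, and
\begin{equation}
d_j=\frac{F[\lambda_j]}{\sqrt{\gamma(1+C_T)}}=\sqrt\eta\,c_j+\sqrt{1-\eta}\,b_j,
\end{equation}
with $\eta=1/(1+C_T)<1/2$. For $\rho$ we choose one photon in each $b_j$.

Suppose for the moment that we can apply the displacement $D_j(\alpha)=\exp(\alpha d_j^\dag-\alpha^*d_j)$, controlled by an ancilla with position $\alpha\in\mathbb C$. Prepare the ancilla with the normalized wave function $r(\alpha)\propto\E^{-(2/y-1)|\alpha|^2}$, where $0<y<2$. After the displacement, measure the ancilla observable with kernel
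\begin{equation}
\Phi(\alpha',\alpha)=\frac1{2\pi}\E^{-\I\operatorname{Im}(\alpha'^*\alpha)}.
\end{equation}
This symplectic Fourier transform is Hermitian and unitary, so its outcomes are $\pm1$. Its phase cancels that in $D_j(\alpha')^\dag D_j(\alpha)=\E^{\I\operatorname{Im}(\alpha'^*\alpha)}D_j(\alpha-\alpha')$. The measurement operators on the field are therefore $(1\pm O_j)/2$, with
\begin{align}
O_j&=\frac1{2\pi}\int\D^2\beta\,\E^{-(1/y-1/2)|\beta|^2}D_j(\beta)\nonumber\\
&=\frac y2:\!\E^{-yd_j^\dag d_j}\!:\,.
\end{align}
We use a separate ancilla for each bin.

Under any atom drive, the $b_j$ are in vacuum. Averaging over them replaces $O_j$ by
\begin{equation}
\frac y2:\!\E^{-y\eta c_j^\dag c_j}\!:\ =\frac y2(1-y\eta)^{c_j^\dag c_j}\ge0.
\end{equation}
These operators are diagonal in the photon numbers of the $c_j$. Conditioned on those numbers, the $n$ outcomes are independent, and each is $-1$ with probability at most $1/2$. The number of negative outcomes is thus stochastically dominated by the number of heads in $n$ fair tosses, even if $\tau$ is entangled across the bins.

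Under the cavity drive $\rho$, the outcomes are independent with mean $(y/2)[1-y(1-\eta)]$. This tends to $-\theta$ as $T\to\infty$ and $y\to2$. The optimal test between two coins accepts when the count exceeds a threshold. That test therefore separates $\rho$ from every $\tau$ by at least $v_n(\theta)$ in the limit.

It remains to implement the displacements with the atom. Truncate and renormalize $r$ to $|\alpha_j|\le L$. This changes all probabilities by an amount that vanishes as $L\to\infty$, uniformly in the drive. Let the ancillas control the Zeno sequence with
\begin{equation}
s=\sum_j\frac{\alpha_j\lambda_j}{\sqrt{\gamma(1+C_T)}},\qquad W(s)=\prod_jD_j(\alpha_j).
\end{equation}
Because $|s|^2\le L^2/\gamma T$, this is allowed for large $T$, and Eq.~(\ref{eq:p}) gives $|w_s|\ge\exp(-2nL^4/\gamma T)$. We undo the known phase of $w_s$ on the ancillas and reject any run in which a Zeno measurement fails. For fixed $y$, $L$ and $T$, the pulse $\rho$ is fixed. For each $\tau$, Eq.~(\ref{eq:zeno}) and dominated convergence in the $\alpha_j$ let us send the mesh to zero. All remaining errors are uniform in $\tau$. Taking $T\to\infty$, then $L\to\infty$ and $y\to2$, proves $\varepsilon_n\ge v_n(\theta)$.

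For the upper bound, we choose $\tau=\Lambda_{K/\sqrt C}(\rho)$ and adapt the fidelity estimate for loss channels of Ref.~\cite{nair}. Let $P$ project onto the bright space, and put $B\phi=P(\phi,0)$. Since $(\phi,-K\phi)$ is orthogonal to every $(K^\dag\lambda,\lambda)$, we also have $P(0,K\phi)=B\phi$. The two bright states are hence $\Lambda_B(\rho)$ and $\Lambda_{B/\sqrt C}(\rho)$, with
\begin{equation}
\|B\|^2\le\sup_\lambda\frac{\|K^\dag\lambda\|^2}{\|\lambda\|^2+\|K^\dag\lambda\|^2}\le\frac C{1+C}.
\end{equation}
Dilate $B$ to the isometry $J=(B,\sqrt{1-B^\dag B})$, and dilate $B/\sqrt C$ to $J'$ in the same way. Then $J^\dag J'=h(B^\dag B)$, where
\begin{equation}
h(x)=\cos\big(\arcsin\sqrt x-\arcsin\sqrt{x/C}\big).
\end{equation}
This function decreases, and equals $\sqrt{1-\theta^2}$ at $x=C/(1+C)$. Applying $J$ and $J'$ to each photon in a purification of $\rho$ gives purifications of the two bright states. By convexity, their overlap is at least $\braket{(1-\theta^2)^{\hat N/2}}\ge(1-\theta^2)^{n/2}$. The resulting bound on the trace distance completes the proof of Eq.~(\ref{eq:main}).

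For one photon, the bounds read $\theta/2\le\varepsilon_1\le\theta$. In general the upper bound is at most $\sqrt n\,\theta$, while $v_n$ is of order $\min\{1,\sqrt n\,\theta\}$, as a majority vote shows. The two sides thus agree up to a universal constant. Moreover, the Bhattacharyya bound gives $v_n\ge1-\E^{-n\theta^2/8}$. Without an energy limit, the error jumps from zero at $C\le1$ to one at $C>1$.

Individual pulses may still be transferable above the threshold. Since $\chi_\rho$ ignores negative times, we now regard $K$ as an operator on $L^2(0,\infty)$. There it is injective, and $K^\dag$ has dense range. We consider three cases.
\begin{enumerate}
\item \emph{One temporal mode.} Let $\rho$ be a regular pulse in a normalized mode $\phi$, so that $\chi_\rho(\mu)=\chi_1(\langle\phi,\mu\rangle)$, and put
\begin{equation}
G=\|K\phi\|^2=\int\frac{\D\omega}{2\pi}\frac{C\,|\phi(\omega)|^2}{1+4\omega^2/\kappa^2}.
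\end{equation}
Equation~(\ref{eq:crit}) forces $\tau$ to occupy only the mode $K\phi/\sqrt G$, with characteristic function $\chi_1(\sqrt G\,x)$. Such a state exists if $G\le1$. For $G>1$, it exists exactly when $\rho$ can be made from another state by loss with transmissivity $1/G$. No pure state other than a coherent state can be made in this way \cite{berry}. A pure, noncoherent pulse is therefore transferable if and only if $G\le1$. For example, a photon with $\phi=\sqrt\Gamma\,\E^{-\Gamma t/2}$ has $G=C\kappa/(\kappa+\Gamma)$, and is transferable exactly when $\Gamma\ge(C-1)\kappa$.

The reverse problem is to imitate such a pulse, incident on the atom, by driving the cavity. If $\phi$ is outside the range of $K$, then for each $x$ there are $\mu_j$ with $\langle\phi,\mu_j\rangle=x$ and $K^\dag\mu_j\to0$. Equation~(\ref{eq:crit}) would give $\chi_1(x)=1$, which describes vacuum. Otherwise it gives $\chi_\rho(\nu)=\chi_1(\langle K^{-1}\phi,\nu\rangle)$, and the preceding argument requires $\|K^{-1}\phi\|\le1$. The imitation is thus possible if and only if
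\begin{equation}
\int\frac{\D\omega}{2\pi}\,\omega^2|\phi(\omega)|^2\le\frac{\kappa^2}4(C-1).\label{eq:reverse}
\end{equation}

\item \emph{Entangled photons.} Let $\ket\Psi$ be any pure $N$-photon pulse, and let $\mathcal V$ be the support of its one-photon density matrix. It is transferable if and only if $\|K\phi\|\le\|\phi\|$ for all $\phi\in\mathcal V$. If this holds, the loss channel of $K$ restricted to $\mathcal V$ supplies $\tau$.

Conversely, Eq.~(\ref{eq:crit}) equates all normally ordered moments under $c[\mu]\leftrightarrow b[K^\dag\mu]$, so $\tau$ has at most $N$ photons. Let $Q$ be a homogeneous polynomial of degree $N-1$ in the $c[\mu]$. Since $Q\tau Q^\dag$ has at most one photon,
\begin{equation}
\braket{Q^\dag\hat NQ}_\tau\le\braket{Q^\dag Q}_\tau .
\end{equation}
The corresponding polynomial in the $b[K^\dag\mu]$ maps $\ket\Psi$ to a one-photon vector $\phi$, and the two sides equal $\|K\phi\|^2$ and $\|\phi\|^2$. These vectors are dense in $\mathcal V$, which proves the claim.

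\item \emph{All coupling strengths.} Mixtures of coherent pulses are always transferable \cite{fischer}. For the converse we adapt the single-mode rescaling argument of Berry and Lvovsky \cite{berry}. Fix $\kappa$ and $\gamma$, write $K=\sqrt CK_1$, and suppose that $\rho$ is transferable for an unbounded sequence of $C$. It need not be regular.

Given step functions $\mu_1,\ldots,\mu_m$, let $Z_i$ displace the reservoir $c$ by $\mu_i/\sqrt C$. The matrix $\braket{Z_i^\dag Z_j}_\tau$ is positive semidefinite. For large $C$, Eq.~(\ref{eq:local}) applies and gives its entries as
\begin{equation}
\chi_\rho\big(K_1^\dag(\mu_j-\mu_i)\big)\,[1+O(1/C)].
\end{equation}
Letting $C\to\infty$ and using density, we find that $\chi_\rho$ is positive definite. Bochner's theorem then gives consistent probability distributions for the coherent amplitudes $\beta_1,\beta_2,\ldots$ in a mode basis. The mean of $\exp(-x\sum_j|\beta_j|^2)$ equals $\braket{(1-x)^{\hat N}}$, which tends to one as $x\to0$. Hence $\sum_j|\beta_j|^2$ is almost surely finite, and $\rho$ is a mixture of coherent pulses.
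\end{enumerate}

Our converse arguments have used fast control of the atom. Finally, we show that no control is needed when one of the two pulses has at most $N$ photons. Let $S_m=\mathcal T[\sigma(t_1)\cdots\sigma(t_m)]$, where $\mathcal T$ puts later times to the left. The fluorescence correlations $\braket{S_l^\dag S_m}$, with $l,m\ge0$, describe the light that the atom radiates into an undriven reservoir. We claim that their equality already implies Eq.~(\ref{eq:crit}).

Let $\ket0$ be the ground state of the system and reservoirs. For an $m$-photon bright state $\ket\Psi$, put $\mathcal A_\Psi(t_1,\ldots,t_m)=\bra0S_m\ket\Psi$. The operator $\mathcal T[a(u)S_{m-1}]$ is continuous in $u$, because $a$ and $\sigma$ commute at equal times. It obeys Eq.~(\ref{eq:a}) with $b_\tin(u)$ moved to the far right, because inputs commute with earlier system operators. Integrate this equation, insert it in Eq.~(\ref{eq:s}), and use $\bra0\sigma_z(t)=-\bra0$. When $t$ is later than the other $m-1$ arguments, we find
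\begin{multline}
(\partial_t+\I\delta+\tfrac\gamma2)\mathcal A_\Psi(t,\ldots)+g^2\!\int_0^t\!\D u\,\E^{-k(t-u)}\mathcal A_\Psi(u,\ldots)\\
=-\bra0S_{m-1}F(t)\ket\Psi .
\end{multline}
If $\mathcal A_\Psi$ vanishes on $[0,t']^m$, then $\mathcal A_{F(t)\Psi}$ vanishes on $[0,t]^{m-1}$ for almost every $t\le t'$. By induction on $m$ and symmetry, $\bra0F(t_1)\cdots F(t_m)\ket\Psi$ vanishes almost everywhere on $[0,t']^m$. Taking $t'=\infty$ shows that $\Psi\mapsto\mathcal A_\Psi$ is injective.

Now suppose that the fluorescence correlations agree. Then $\braket{S_{N+1}^\dag S_{N+1}}=0$ for both drives, so $S_{N+1}$ annihilates every vector in the support of either bright state. By conservation of excitation number, it annihilates each $m$-photon component separately. For $m>N$, so does $S_m$, and injectivity makes that component zero. The difference $X$ of the bright states thus has photon-number blocks $X_{ml}$ only for $m,l\le N$. If $X\ne0$, choose a nonzero block with $m+l$ maximal. Only this block contributes to $\operatorname{Tr}(S_mXS_l^\dag)$, so $\bra0S_mX_{ml}S_l^\dag\ket0=0$ at all times. Injectivity on both sides gives $X_{ml}=0$, a contradiction. This proves the claim. In particular, no atom drive reproduces the fluorescence caused by a single photon with $G>1$.

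In conclusion, we have extended the comparison of cavity drive and atom drive from coherent pulses to all quantum states of light. Every cavity drive can be replaced by an atom drive exactly when $C\le1$, and above this threshold we have found the optimal error up to a constant factor. The parameter-independent equivalence known for laser light turns out to characterize classical states. For devices in which only the cavity is accessible, Eq.~(\ref{eq:reverse}) gives the exact bandwidth within which a pure, nonclassical single-mode atom drive can still be imitated. Two points remain open: the sharp constant in Eq.~(\ref{eq:main}), and the exact criterion at fixed $C>1$ when neither pulse is regular. In that case we have shown only that Eq.~(\ref{eq:crit}) is sufficient and Eq.~(\ref{eq:local}) is necessary.

\end{document}
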